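\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Flat locus and irreducible fibers]{Linear degenerate symplectic flag varieties: flat locus and irreducible fibers}
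\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which fibers of the universal linear degeneration of the symplectic flag variety are irreducible. They are normal local complete intersections, with rational singularities in characteristic zero, and globally $F$-regular in positive characteristic. We also determine the flat locus and prove that all fibers over it are reduced and Frobenius split. Outside the flat locus the fibers are still generically reduced, but Frobenius splitting can fail.
\end{abstract}

\maketitle

\section{Introduction}

Flag varieties are quiver Grassmannians for the equioriented quiver of type $A$, attached to a representation all of whose maps are invertible. Letting the maps vary produces the linear degenerations of \cite{CFFFR}. In type $A$, the flat locus of this family and the locus where it is flat with irreducible fibers are described by rank conditions in \cite{CFFFR,CFFFR20}. These papers also show that the deepest flat fiber has a Catalan number of components, and prove a Borel--Weil theorem over the flat irreducible locus. The description of that locus has recently been extended to families attached to other Dynkin quivers \cite{CFR26}.

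Less is known in type $C$. Feigin, Finkelberg and Littelmann \cite{FFL} studied the PBW degenerate symplectic flag variety, and Cerulli Irelli and Lanini \cite{CL} identified it with a Schubert variety. Boos, Cerulli Irelli, Fang and Fourier \cite{BCFF} placed it in a universal family. If $V$ is a symplectic space of dimension $2n$, the fiber of this family over $f=(f_1,\dots,f_{n-1})\in\End(V)^{n-1}$ is
\[
\FF_f=\{(V_1,\dots,V_n)\mid \dim V_i=i,\ f_i(V_i)\subseteq V_{i+1},\ V_n\text{ Lagrangian}\}.
\]
They considered the \emph{PBW locus}, where, up to change of basis, each $f_i$ is the identity or the projection along the $(i+1)$-st vector of a symplectic basis. They proved that the fibers there are Schubert varieties, and hence irreducible, reduced, normal, Cohen--Macaulay and Frobenius split, with rational singularities. The remaining fibers were left open.

Our first result gives the exact range of validity of their conclusion (see Theorem~\ref{Thm:Irr}).

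\begin{thm*}
The fiber $\FF_f$ is irreducible if and only if every $f_i$ has rank $0$, $2n-1$ or $2n$. In this case it is a normal local complete intersection. It has rational singularities in characteristic zero, and is globally $F$-regular, hence Frobenius split, in positive characteristic.
\end{thm*}

No condition on the relative position of kernels, images and the form is needed. The second result shows that three of the six properties persist on the whole flat locus (see Theorem~\ref{Thm:Flat}).

\begin{thm*}
The family is flat along $\FF_f$ if and only if
\[
\rk(f_{j-1}\cdots f_i)\ge 2n-1-(j-i)\qquad\text{for all }1\le i<j\le n.
\]
In this case $\FF_f$ is a reduced local complete intersection, Frobenius split in positive characteristic. The deepest flat fiber has $\binom{2n-2}{n-1}$ irreducible components.
\end{thm*}

This locus is strictly larger than the one obtained by restricting the type $A$ flat locus (Remark~\ref{Rem:TypeA}). One might hope that every fiber is Frobenius split. Our third result, Theorem~\ref{Thm:Beyond}, disproves this for $n\geq5$, and shows that every fiber is generically reduced. We do not know whether reducible fibers outside the flat locus can have embedded components.

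Several ingredients are borrowed. The stratification by isomorphism type comes from \cite{CFR12}, non-crossing arc diagrams from \cite{CFFFR}, and the passage to a Schubert variety from \cite{CL}. Detecting a splitting by an initial term is an idea found in \cite{Kn}, and our way of moving splittings to nearby fibers is a global form of Fedder's criterion \cite{Fe}. The main new steps are the count of isotropic flags in Lemma~\ref{Lem:Omega} and an explicit splitting of the deepest flat fiber.

The paper is organized as follows. Section~\ref{Sec:Family} introduces the family and states the main results. Sections~\ref{Sec:Flat} and~\ref{Sec:Irr} prove the theorems on the flat locus and on irreducible fibers. Section~\ref{Sec:Beyond} treats arbitrary fibers and ends with the counterexample.

\section{The universal symplectic degeneration}\label{Sec:Family}

We work over an algebraically closed field $\Bbbk$ of arbitrary characteristic, and $n\ge2$. Fibers carry their natural scheme structure.

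\subsection{Recollection: equioriented type \texorpdfstring{$A$}{A} quivers}

For a representation $M=(M_i,f_i)$ of $1\to2\to\dots\to n$ put $f_{i,j}=f_{j-1}\cdots f_i$ and $f_{i,i}=\mathrm{id}$. Let $U_{i,j}$ be the indecomposable supported on $[i,j]$, and let $P_i=U_{i,n}$. We write $[M,N]$ and $[M,N]^1$ for the dimensions of $\Hom$ and $\mathrm{Ext}^1$. Their difference is the Euler form $\langle\bd,\be\rangle=\sum d_ie_i-\sum d_ie_{i+1}$ of the dimension vectors. For two indecomposables, at most one of these two numbers is non-zero. The resolution $P_l\to P_k$ of $U_{k,l-1}$ gives
\begin{equation}\label{Eq:Ext}
[U_{k,l-1},M]^1=\dim\mathrm{Coker}\,f_{k,l}\qquad(k<l\le n).
\end{equation}
A representation lies in the orbit closure of another one of the same dimension vector if and only if none of its ranks $\rk f_{i,j}$ is larger \cite{ADF,Bo}.

\subsection{The family}

Let $(V,\eta)$ be a symplectic space of dimension $2n$, and put
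\[
Y=\End(V)^{n-1},\qquad \GG=\Gr_1(V)\times\dots\times\Gr_{n-1}(V)\times\LG(V).
\]
We regard $f\in Y$ as a representation $M$ with $M_i=V$. We put $c_{i,j}(f)=\dim\ker f_{i,j}$ and $\eta_i=f_{i,n}^*\eta$. Let $\mathcal V_i$ be the tautological bundles on $\GG$ and $\LL_i=\det\mathcal V_i^*$.

Let $X\subseteq Y\times\GG$ be the zero scheme of the tautological section of
\[
\mathcal E=\bigoplus_{i<n}\mathcal Hom(\mathcal V_i,V/\mathcal V_{i+1}).
\]
The projection $\pi:X\to Y$ has fibers $\FF_f$ and is equivariant for $H=\GL(V)^{n-1}\times\Sp(V)$. Adding adjoint maps and orthogonal complements identifies $\pi$ with the family of \cite{BCFF}. If all $f_i$ are invertible, then $\FF_f$ is the flag variety of $\Sp(V)$.

\begin{lem}\label{Lem:Basic}
\begin{enumerate}
\item $X$ is smooth and irreducible, and $\omega_X^{-1}\cong\LL_1^2\otimes\dots\otimes\LL_n^2$.
\item $\pi_*\OO_X=\OO_Y$. In particular all fibers are non-empty and connected.
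\item Every component of $\FF_f$ has dimension at least $n^2$. The map $\pi$ is flat along $\FF_f$ if and only if $\dim\FF_f=n^2$, and then $\FF_f$ is a local complete intersection.
\end{enumerate}
\end{lem}

\begin{proof}
The evaluation map $Y\otimes\OO_\GG\to\mathcal E$ is surjective, so $X$ is a vector bundle over $\GG$. Adjunction gives (1), because
\[
\omega_\GG^{-1}=\LL_n^{n+1}\otimes\bigotimes_{i<n}\LL_i^{2n},\qquad \det\mathcal E=\bigotimes_{i<n}\LL_i^{2n-i-1}\otimes\LL_{i+1}^{i}.
\]
Part (2) follows from Stein factorization, since $Y$ is normal and $\pi$ is a flag bundle over a dense open set. Part (3) holds because $X$ and $Y$ are smooth and $\dim\GG-\rk\mathcal E=n^2$.
\end{proof}

For an alternating form on a space of dimension $m$, degenerate or not, every maximal isotropic subspace has dimension at least $m/2$. We use this repeatedly.

\begin{lem}\label{Lem:Extend}
Let $i\le j$, and let $V_i,V_j$ be subspaces of dimensions $i,j$ such that $f_{i,j}V_i\subseteq V_j$ and $V_j$ is $\eta_j$-isotropic. The points of $\FF_f$ with these two entries form a non-empty set of dimension at least $\binom i2+\binom{j-i}2+(n-j)^2$.
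\end{lem}

\begin{proof}
For $k=j,\dots,n-1$, enlarge $f_kV_k$ to an $\eta_{k+1}$-isotropic subspace $W$ of dimension $k$. Any line in $W^\perp/W$ gives a choice of $V_{k+1}$, so there are at least $2n-2k-1$ parameters.

For $k=j-1,\dots,i+1$, choose $V_k$ between $f_{i,k}V_i$ and $f_k^{-1}V_{k+1}$. These spaces have dimension at most $i$ and at least $k+1$, so there are at least $k-i$ parameters. For $k=i-1,\dots,1$, the choice of $V_k\subseteq f_k^{-1}V_{k+1}$ gives at least $k$ parameters. Summing gives the bound.
\end{proof}

\subsection{Two special points}\label{Sec:Special}

We define $f^{(1)},f^{(2)}\in Y$ by giving bases of the spaces $M_i$. Each arrow sends a basis vector to the vector with the same name if there is one, and to zero otherwise.

For $f^{(1)}$, the space $M_i$ has basis $u_1,\dots,u_i,v_i,\dots,v_{2n-1}$. The form on $M_n$ is given by $\eta(u_a,v_j)=\delta_{a+j,2n}$.

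For $f^{(2)}$, the space $M_i$ with $i<n$ has basis $s_i,u_2,\dots,u_i,v_i,\dots,v_{2n-1}$. The space $M_n$ has basis $u_2,\dots,u_{n+1},v_n,\dots,v_{2n-1}$, and $\eta(u_a,v_j)=\delta_{a+j,2n+1}$.

In both cases the $u$'s and the $v$'s span complementary Lagrangians of $M_n$. For $i<j$ we have
\[
c_{i,j}(f^{(1)})=j-i,\qquad c_{i,j}(f^{(2)})=j-i+1.
\]
The images of the maps $f_{i,n}$ contain the span of the $v$'s in $M_n$. They therefore belong to a complete \emph{self-dual} flag $E_\bullet$, that is, one with $E_k^\perp=E_{2n-k}$.

\begin{lem}\label{Lem:Degen}
Let $g\in\{f^{(1)},f^{(2)}\}$. If $c_{i,j}(f)\le c_{i,j}(g)$ for all $i<j$, then $g\in\overline{Hf}$.
\end{lem}

\begin{proof}
Over $\mathbb C$ the orbit closures are described in \cite{BCFF}; the following argument works in all characteristics. Let $G'=\GL(V)^{n-1}$ act at the first $n-1$ vertices, and let $P\subseteq\GL(M_n)$ be the stabilizer of the flag $(\im f_{i,n})_i$. Splitting off the projective part of $M$ shows that every element of $P$ extends to an automorphism of $M$. Hence $\overline{G'f}$ is $P$-stable, and so $\GL(M_n)\cdot\overline{G'f}$ is closed. By the rank criterion this set contains $g$. Thus $\overline{G'f}$ contains a point $g'$ of the $\GL(V)^n$-orbit $O$ of $g$.

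Taking the flag of images maps $O$ equivariantly onto a partial flag variety. This map is open, and its fibers are $G'$-orbits by the extension property above. The Borel subgroup of $\Sp(V)$ stabilizing $E_\bullet$ has a single fixed point in that flag variety, namely the flag of $g$. This point lies in the closure of every $\Sp(V)$-orbit, so $g\in\overline{Hg'}$.
\end{proof}

\subsection{Main results}

Let $F$ denote the Frobenius morphism. A normal projective variety $Z$ in characteristic $p>0$ is \emph{globally $F$-regular} if for every effective divisor $D$ the map $\OO_Z\to F^\nu_*\OO_Z(D)$ splits for some $\nu>0$. For $\lambda\in\mathbb Z_{\ge0}^n$ put $\LL_\lambda=\bigotimes\LL_i^{\lambda_i}$, and let $V(\lambda)$ be the irreducible $\Sp_{2n}(\mathbb C)$-module of highest weight $\sum\lambda_i\varpi_i$.

\begin{thm}\label{Thm:Flat}
The map $\pi$ is flat along $\FF_f$ if and only if
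\begin{equation}\label{Eq:Flat}
c_{i,j}(f)\le j-i+1\qquad\text{for all }1\le i<j\le n.
\end{equation}
For such $f$ the following hold.
\begin{enumerate}
\item $\FF_f$ is a reduced local complete intersection. It is Frobenius split if $\operatorname{char}\Bbbk>0$.
\item For all $\lambda\in\mathbb Z_{\ge0}^n$ we have $H^{>0}(\FF_f,\LL_\lambda)=0$ and $\dim H^0(\FF_f,\LL_\lambda)=\dim V(\lambda)$.
\item The closure of $Hf$ contains $f^{(2)}$, and $\FF_{f^{(2)}}$ has $\binom{2n-2}{n-1}$ irreducible components.
\end{enumerate}
\end{thm}

\begin{thm}\label{Thm:Irr}
For $f\in Y$ the following are equivalent:
\begin{enumerate}
\item $\FF_f$ is irreducible;
\item $\FF_f$ is normal;
\item every $f_i$ has rank $0$, $2n-1$ or $2n$.
\end{enumerate}
In this case $\FF_f$ is a local complete intersection. It has rational singularities if $\operatorname{char}\Bbbk=0$, and it is globally $F$-regular if $\operatorname{char}\Bbbk>0$.
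\end{thm}

\begin{thm}\label{Thm:Beyond}
\begin{enumerate}
\item Every fiber $\FF_f$ has the same tangent spaces as its reduced subscheme. In particular it is generically reduced.
\item If $n\ge5$ and $\operatorname{char}\Bbbk>0$, there is a fiber which is not Frobenius split, even with its reduced structure.
\end{enumerate}
\end{thm}

\begin{rem}\label{Rem:TypeA}
By the two theorems on flatness and irreducibility, the flat irreducible locus consists of those $f$ for which every $f_i$ has corank at most one.

For $f^{(2)}$ the image of $f_{1,n}$ is Lagrangian. The composite of all $2n-2$ arrows in the associated symplectic representation is therefore zero. Over the type $A$ flat locus this composite has rank at least one \cite[Theorem~A]{CFFFR}. So the flatness of $\pi$ cannot be obtained by restriction from type $A$.
\end{rem}

\section{Proof of Theorem \ref{Thm:Flat}}\label{Sec:Flat}

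\subsection{Isotropic flags}

\begin{lem}\label{Lem:Omega}
Let $E_\bullet$ be a complete self-dual flag in a symplectic space of dimension $2m$. Let $\gamma_1\ge\dots\ge\gamma_m\ge0$ be integers with $\gamma_a\le m+1-a$. Call $a$ \emph{tight} if equality holds, and let $t$ be the number of tight indices. Then the set $\Omega_\gamma$ of isotropic flags $W_1\subset\dots\subset W_m$ with $W_a\subseteq E_{2m-\gamma_a}$ for all $a$ has pure codimension $|\gamma|=\sum\gamma_a$ in the symplectic flag variety. It has $\max(1,2^{t-1})$ irreducible components.
\end{lem}

\begin{proof}
Impose the conditions successively. The $a$-th one is the vanishing of a section of a bundle of rank $\gamma_a$, so every component has codimension at most $|\gamma|$.

We argue by induction on $m$, the case $m=0$ being trivial. Stratify $\Omega_\gamma$ by the least $y$ with $W_1\subseteq E_y$, so that $1\le y\le2m-\gamma_1$. On a stratum, $W_1$ runs through a Schubert cell of codimension $2m-y$. The space $W_1^\perp/W_1$ inherits a self-dual flag. For $a\ge2$, the image of $E_{2m-\gamma_a}\cap W_1^\perp$ in it has codimension
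\[
\gamma'_a=\begin{cases}\gamma_a-1&\text{if }\gamma_a\ge y,\\ \gamma_a&\text{otherwise.}\end{cases}
\]
The sequence $\gamma'=(\gamma'_2,\dots,\gamma'_m)$ satisfies the hypotheses for $m-1$, and the stratum is the product of the cell with $\Omega_{\gamma'}$. By induction it has pure codimension $|\gamma|+\delta(y)$, where
\[
\delta(y)=2m-y-\gamma_1-\#\{a\ge2\mid\gamma_a\ge y\}.
\]
If $y\ge m$, the last term is zero, so $\delta(y)\ge0$, with equality only for $y=2m-\gamma_1$. If $y<m$, the last term is at most $m-y$, and $2m-y-\gamma_1\ge m-y$. So again $\delta(y)\ge0$, with equality exactly when both $1$ and $m+1-y$ are tight. This proves the claim on the codimension.

The components of $\Omega_\gamma$ correspond to those of the strata with $\delta(y)=0$. If $1$ is not tight, there is one such stratum, and its $\gamma'$ has $t$ tight indices. If $1$ is tight, there is one such stratum for each tight $a$, namely $y=m+1-a$. The tight indices of its $\gamma'$ are the tight indices of $\gamma$ greater than $a$. The number of components is then $\sum_{s=0}^{t-1}\max(1,2^{s-1})=2^{t-1}$.
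\end{proof}

\subsection{The two special fibers}

\begin{prop}\label{Prop:Special}
The fiber $\FF_{f^{(1)}}$ is irreducible of dimension $n^2$. The fiber $\FF_{f^{(2)}}$ has dimension $n^2$ and $\binom{2n-2}{n-1}$ irreducible components.
\end{prop}

\begin{proof}
Let $f\in\{f^{(1)},f^{(2)}\}$, with representation $M$, and put $\be=(1,\dots,n)$ and $\bd=\mathbf{dim}\,M$. Stratify $\FF_f$ by the isomorphism type $N$ of the subrepresentation $(V_i)$. Write
\[
N=\overline N\oplus\bigoplus_{a=1}^nP_{i_a},\qquad \overline N=\bigoplus_{(k,l)\in A}U_{k,l-1},
\]
where $i_1\le\dots\le i_n$, and $A$ is a multiset of \emph{arcs} $(k,l)$ with $k<l\le n$. Since $\dim N_i=i$, we have $i_a\ge a$. Equality holds if and only if no arc \emph{covers} $a$, that is, satisfies $k\le a<l$.

For $(k,l)\in A$, the kernel of $N_k\to N_l$ has dimension
\[
\kappa(k,l)=\#\{(k',l')\in A\mid k'\le k<l'\le l\}\ge1,
\]
and its cokernel has dimension $l-k+\kappa(k,l)$. By \eqref{Eq:Ext},
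\begin{equation}\label{Eq:Stratum}
[N,M]-[N,N]=\langle\be,\bd-\be\rangle+\sum_{(k,l)\in A}\bigl(c_{k,l}(f)-(l-k)-\kappa(k,l)\bigr).
\end{equation}
Here $\langle\be,\bd-\be\rangle=n^2+\binom n2$.

The stratum of $N$ is the quotient, by the connected group $\Aut N$, of the set of embeddings $N\to M$ with Lagrangian image at the vertex $n$. A morphism $N\to M$ is injective if and only if it is injective on $\overline N$ and at the vertex $n$, as one sees on socles. So such an embedding consists of two independent pieces of data:
\begin{itemize}
\item an embedding of $\overline N$, which is a point of an open subset of $\Hom(\overline N,M)$;
\item vectors in $M_{i_1},\dots,M_{i_n}$ whose images $w_a\in\im f_{i_a,n}$ are linearly independent and pairwise orthogonal.
\end{itemize}
The tuples $(w_a)$ are the bases adapted to the flags in $\Omega_\gamma$, where $\gamma_a=c_{i_a,n}(f)\le n+1-a$. By Lemma~\ref{Lem:Omega} they form a set of pure dimension $n^2-|\gamma|+\binom{n+1}2$. This set has codimension $\binom n2$ in $\prod_a\im f_{i_a,n}$. Hence a non-empty stratum has pure dimension
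\[
n^2+\sum_{(k,l)\in A}\bigl(c_{k,l}(f)-(l-k)-\kappa(k,l)\bigr)\le n^2,
\]
and it has as many components as $\Omega_\gamma$. By Lemma~\ref{Lem:Basic}(3), the components of $\FF_f$ correspond to the components of the strata of dimension $n^2$.

For $f^{(1)}$ only $A=\emptyset$ contributes, and no index is tight. So $\FF_{f^{(1)}}$ is irreducible.

For $f^{(2)}$ the condition is that $\kappa=1$ on $A$. This says that $A$ is a non-crossing arc diagram in the sense of \cite{CFFFR}. Such diagrams on $n$ points correspond to non-crossing partitions and are counted by the Catalan numbers. Every such $A$ occurs. Indeed, its arcs have distinct right ends, so the vectors $v_{l-1}\in M_k$ give an embedding of $\overline N$. They also have distinct left ends, so $\be-\mathbf{dim}\,\overline N$ is non-negative and non-decreasing, and hence is the dimension vector of a projective. The tight indices are the $a<n$ not covered by an arc.

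A diagram with $t$ uncovered indices $a<n$ is a concatenation of $t+1$ diagrams with none. Let $u(x)$ be the generating function of the latter, by number of points. Then $1/(1-u)$ is the Catalan series, so $u=(1-\sqrt{1-4x})/2$. The generating function for the number of components is therefore
\[
u+\sum_{t\ge1}2^{t-1}u^{t+1}=\frac{u(1-u)}{1-2u}=\frac{x}{\sqrt{1-4x}}=\sum_{n\ge1}\binom{2n-2}{n-1}x^n.\qedhere
\]
\end{proof}

Suppose that $f$ satisfies \eqref{Eq:Flat}. Lemma~\ref{Lem:Degen} and semicontinuity of fiber dimension now give $\dim\FF_f=n^2$, so $\pi$ is flat along $\FF_f$. Part (3) of the theorem is also proved.

\subsection{Necessity of the rank conditions}

Suppose that $c_{i,j}(f)\ge c:=j-i+2$ for some $i<j$. For $g\in\End(V)$, let $T(g)$ be the variety of pairs $(V_i,V_j)$ of subspaces of dimensions $i,j$ such that $gV_i\subseteq V_j$ and $V_j$ is $\eta_j$-isotropic. Put
\[
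D=j(2n-j)-\tbinom j2+i(j-i)=n^2-\tbinom i2-\tbinom{j-i}2-(n-j)^2.
\]
By Lemma~\ref{Lem:Extend}, to prove $\dim\FF_f>n^2$ it suffices to show that $\dim T(f_{i,j})>D$. By semicontinuity it is enough to treat $T(g)$ for $g$ of corank exactly $c$.

As $i+j\le2n$, we have $\rk g\ge2(i-1)$. So $\im g$ contains $\eta_j$-isotropic subspaces $W$ of dimension $i-1$, and they form a family of dimension at least
\[
(i-1)(2n-c-i+1)-\tbinom{i-1}2.
\]
For each $W$, the $V_i$ with $gV_i=W$ form a family of dimension $i(c-1)$. The isotropic $V_j\supseteq W$ form a non-empty family of dimension at least
\[
(j-i+1)(2n-j)-\tbinom j2+\tbinom{i-1}2.
\]
These three numbers add up to $D+1$. Hence $\pi$ is not flat along $\FF_f$.

\subsection{Frobenius maps on the fibers}

Let $\operatorname{char}\Bbbk=p>0$ and $q=p^\nu$. On a smooth variety, sections of $\omega^{1-q}$ correspond to maps $F^\nu_*\OO\to\OO$ \cite[\S1.3]{BK}. In local coordinates, the section $h\,(dx)^{1-q}$ gives the map $g\mapsto\Tr(hg)$. Here $\Tr$ is the $q^{-1}$-linear map which sends $\prod x_i^{\alpha_i}$ to $\prod x_i^{(\alpha_i+1)/q-1}$ if all these exponents are integers, and to $0$ otherwise.

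\begin{lem}\label{Lem:Frob}
Let $\tau\in H^0(X,\omega_X^{1-q})$. For every $f\in Y$ there is a map $\phi_{\tau,f}:F^\nu_*\OO_{\FF_f}\to\OO_{\FF_f}$ with the following properties.
\begin{enumerate}
\item $\phi_{\tau,f}(1)$ is a constant, and the set $Y_\tau$ of those $f$ for which it is non-zero is open.
\item Where $\pi$ is smooth, $\phi_{\tau,f}$ is the map attached to $\tau|_{\FF_f}$.
\item If $\tau=\tau'\delta$, with $\delta$ a section of a line bundle $\mathcal A$, then $\phi_{\tau,f}$ factors through multiplication by $\delta$, viewed as a map $F^\nu_*\OO_{\FF_f}\to F^\nu_*(\mathcal A|_{\FF_f})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y_k$ be linear coordinates on $Y$, and put $\Pi_f=\prod_k(y_k-y_k(f))^{q-1}$. The product $(y_k-y_k(f))\Pi_f$ is divisible by $(y_k-y_k(f))^q$. So the map attached to $\Pi_f\tau$ preserves the ideal of $\FF_f$, and we let $\phi_{\tau,f}$ be the induced map. The same reasoning applied to $\Pi_f\tau'$ gives (3). For (2), use local coordinates on $X$ which include the $y_k-y_k(f)$.

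Write $\Pi_f=\sum_\alpha a_\alpha(f)y^\alpha$, with polynomials $a_\alpha$. The map attached to $y^\alpha\tau$ sends $1$ to some $h_\alpha\in H^0(X,\OO_X)=\Bbbk[Y]$. So $\phi_{\tau,f}(1)$ is a constant, and its $q$-th power is $\sum_\alpha a_\alpha(f)h_\alpha(f)^q$. This is a polynomial in $f$, which proves (1).
\end{proof}

For $f\in Y_\tau$ the scheme $\FF_f$ is Frobenius split, and therefore reduced \cite[Proposition~1.2.1]{BK}.

\subsection{A splitting of the deepest flat fiber}

\begin{prop}\label{Prop:Theta}
There is a section $\theta\in H^0(X,\omega_X^{-1})$ such that $f^{(2)}\in Y_{\theta^{p-1}}$.
\end{prop}

\begin{proof}
Consider the open subscheme of $\FF_{f^{(2)}}$ where each $V_i$ is complementary to the span of the $v_j$ in $M_i$. Write each $V_i$ as a graph. The conditions $f_iV_i\subseteq V_{i+1}$ are then linear. They say that $V_i$ has the basis
\[
s_i+z_iv_i,\qquad u_a+\sum_{j\ge i}x_{j,a}v_j\quad(2\le a\le i)
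\]
for $i<n$, and that $V_n$ has the basis $u_a+\sum_{j\ge n}x_{j,a}v_j$ $(2\le a\le n+1)$, with $x_{j,a}$ independent of $i$. The Lagrangian condition is
\begin{equation}\label{Eq:Sym}
x_{j,a}=x_{2n+1-a,\,2n+1-j}\qquad(j\ge n).
\end{equation}
So the chart is an affine space. Its coordinates are $z_1,\dots,z_{n-1}$ and the $x_{j,a}$ on the following antidiagonals $j+a=r$:
\begin{itemize}
\item for $4\le r\le2n$, those with $2\le a\le\lfloor r/2\rfloor$;
\item for $r=2n+1$, those with $2\le a\le n+1$.
\end{itemize}
There are $n^2$ coordinates, so $\pi$ is smooth along the chart.

Define minors of $(x_{j,a})$ by the following table, with $\Delta_2=\Delta_3=1$.
\[
\begin{array}{l|l|l}
\text{minor}&\text{rows }j&\text{columns }a\\\hline
\Delta_{2i}\quad(2\le i\le n)&i,\dots,2i-2&2,\dots,i\\
\Delta_{2i+1}\quad(2\le i<n)&i+1,\dots,2i-1&2,\dots,i\\
\Delta_{2n+1}&n,\dots,2n-1&2,\dots,n+1
\end{array}
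\]
Up to sign, $\Delta_{2i}$ and $z_i\Delta_{2i+1}$ are Pl\"ucker coordinates of $V_i$ for $i<n$, and $\Delta_{2n}$, $\Delta_{2n+1}$ are Pl\"ucker coordinates of $V_n$. Let $\theta$ be the product of these $2n$ Pl\"ucker coordinates. It is a section of $\omega_X^{-1}$ by Lemma~\ref{Lem:Basic}(1). Units on an affine space are constant, so on the chart $\theta$ is represented by a non-zero multiple of $z_1\cdots z_{n-1}\prod_r\Delta_r$.

Give $z_i$ weight $0$ and $x_{j,a}$ weight $(j+a-2n-1)^2$. This is compatible with \eqref{Eq:Sym}. The sum of the numbers $j+a$ is the same in all terms of $\Delta_r$. By strict convexity, the unique term of least weight is the one in which these numbers are all equal. That term is the product of the coordinates on the $r$-th antidiagonal.

Thus the part of least weight of $\theta$ is a non-zero multiple of the product of all $n^2$ coordinates. The $(p-1)$-st power of this product therefore occurs in $\theta^{p-1}$, and $\Tr(\theta^{p-1})$ has a non-zero constant term. We conclude by Lemma~\ref{Lem:Frob}(1) and (2).
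\end{proof}

\subsection{End of the proof}

Let $f$ satisfy \eqref{Eq:Flat}, and suppose first that $\operatorname{char}\Bbbk=p>0$. By Lemma~\ref{Lem:Degen} the orbit $Hf$ meets the open set $Y_{\theta^{p-1}}$, so we may assume that $f$ lies in it. Then $\FF_f$ is Frobenius split and reduced.

By Lemma~\ref{Lem:Frob}(3), the map $\OO_{\FF_f}\to F_*(\omega_X^{1-p}|_{\FF_f})$ given by $\theta^{p-1}$ splits. Hence $H^i(\FF_f,\LL_\lambda)$ embeds into $H^i(\FF_f,\LL_\lambda^p\otimes\omega_X^{1-p})$. For $i>0$ the latter group vanishes, since ample line bundles on a Frobenius split projective scheme have no higher cohomology \cite[Theorem~1.2.8]{BK}.

In characteristic zero, define $f$ over a finitely generated ring. Localize this ring so that the ranks are constant and $\FF_f$ is flat over it. Geometric reducedness \cite[12.2.4]{EGA} and the vanishing of cohomology then pass from the closed fibers to the generic one.

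Finally, $\chi(\FF_f,\LL_\lambda)$ is constant on the flat locus, which is connected. On the flag variety it equals $\dim V(\lambda)$. \qed

\section{Proof of Theorem \ref{Thm:Irr}}\label{Sec:Irr}

The implication $(2)\Rightarrow(1)$ holds because the fibers are connected.

\subsection{\texorpdfstring{$(1)\Rightarrow(3)$}{(1) implies (3)}}

Suppose that (3) fails, and let $i$ be maximal such that $f_i$ is non-zero and has corank $c\ge2$. Put $K=\im f_i$ and $g=\max(0,i+1-c)$. Since $f_iV_i\subseteq V_{i+1}\cap K$, the open subsets
\[
\{\dim(V_{i+1}\cap K)\le g\}\qquad\text{and}\qquad\{\dim f_iV_i\ge g+1\}
\]
of $\FF_f$ are disjoint. We show that both are non-empty. By Lemma~\ref{Lem:Extend} it suffices to find a suitable $\eta_{i+1}$-isotropic $V_{i+1}$ for the first, and a suitable $\eta_i$-isotropic $V_i$ for the second.

By the choice of $i$, either $f_{i+1,n}=0$ or $c_{i+1,n}(f)\le n-i-1$. So $\eta_{i+1}$ is zero or has rank at least $2i+2$. If it is zero, take $V_{i+1}$ general. Otherwise a general subspace $V'$ of dimension $2i+2$ is non-degenerate and transversal to $K$. The closure of the $\Sp(V')$-orbit of $K\cap V'$ contains a member of a self-dual flag, and such a subspace has a transversal Lagrangian. Hence so does $K\cap V'$. This Lagrangian is the required $V_{i+1}$.

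For the second set, $K$ contains an $\eta_{i+1}$-isotropic subspace of dimension $g+1$. If $g=0$, this holds because $K\neq0$. If $g>0$, it holds because $\frac12\dim K=n-\frac c2\ge i+2-c$. We also have $g+1\le i$. Lift this subspace along $f_i$, and enlarge the lift to an $\eta_i$-isotropic subspace $V_i$ of dimension $i$.

\subsection{Maps of corank at most one}

Zero maps will split the fiber into factors, some of which are of type $A$. For $b<n$ we therefore also consider the truncated family, whose fiber $\FF^{\le b}_f$ over $f\in\End(V)^{b-1}$ is the quiver Grassmannian of tuples $(V_1,\dots,V_b)$, without any isotropy condition. Put $\FF_f^{\le n}=\FF_f$.

For $b<n$, Lemma~\ref{Lem:Basic} holds with the same proof. The number $n^2$ is replaced by $d_b=\sum_{i\le b}(2n-i)$, and $\omega_X^{-1}=\LL_1^2\otimes\dots\otimes\LL_{b-1}^2\otimes\LL_b^{2n-b+1}$ is again ample. Lemma~\ref{Lem:Frob} is unchanged. Lemma~\ref{Lem:Degen}, for the group $\GL(V)^b$, is the rank criterion.

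\begin{lem}\label{Lem:Schubert}
For $b\le n$, the scheme $Z=\FF^{\le b}_{f^{(1)}}$ is a Schubert variety, and the family is flat along it.
\end{lem}

\begin{proof}
For $b=n$, the scheme $Z$ is integral of dimension $n^2$ by Proposition~\ref{Prop:Special} and Theorem~\ref{Thm:Flat}. For $b<n$, the stratum of type $N$ is irreducible of dimension $[N,M]-[N,N]$. By \eqref{Eq:Stratum} this is $d_b-\sum\kappa(k,l)$. So $Z$ is an irreducible local complete intersection of dimension $d_b$. The open subscheme where all $V_i$ are complementary to the $v_j$ is defined by linear equations, so $Z$ is reduced.

We now follow \cite{CL}. Let $\widetilde V$ have the ordered basis $v_1,\dots,v_{2n-1},u_1,\dots,u_{2n-1}$, and the symplectic form with $\eta(u_a,v_j)=\delta_{a+j,2n}$ for which the $u$'s and the $v$'s span Lagrangians. The coordinate flag $\widetilde E_\bullet$ is self-dual, and $M_i=\widetilde E_{2n-1+i}/\widetilde E_{i-1}$. Taking preimages identifies $Z$ with the scheme of flags $W_1\subset\dots\subset W_b$ satisfying
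\[
\dim W_i=2i-1,\qquad\widetilde E_{i-1}\subseteq W_i\subseteq\widetilde E_{2n-1+i},
\]
where $W_n$ is Lagrangian if $b=n$. This is an integral, closed, Borel-stable subscheme of a partial flag variety of $\GL(\widetilde V)$ or $\Sp(\widetilde V)$. Hence it is a Schubert variety.
\end{proof}

We use three known results.
\begin{itemize}
\item Schubert varieties are normal, have rational singularities in characteristic zero \cite[Chapter~3]{BK}, and are globally $F$-regular in positive characteristic \cite{LRT}.
\item In a flat proper family, normality of the fiber is an open condition \cite[12.2.4]{EGA}. In characteristic zero, so is having rational singularities \cite{El}.
\item A normal projective variety $Z$ is globally $F$-regular as soon as $\OO_Z\to F_*^\nu\OO_Z(D)$ splits for some $\nu>0$ and one effective divisor $D$ with $Z\setminus D$ smooth and affine \cite[Theorem~3.9]{SS}.
\end{itemize}

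\begin{prop}\label{Prop:CorankOne}
If $f_1,\dots,f_{b-1}$ have corank at most one, then $\FF_f^{\le b}$ is a normal irreducible local complete intersection. It has rational singularities in characteristic zero, and is globally $F$-regular in positive characteristic.
\end{prop}

\begin{proof}
We have $c_{i,j}(f)\le j-i$. By Lemma~\ref{Lem:Degen} it suffices to prove the assertion for $f$ in some neighborhood of $f^{(1)}$. By Lemma~\ref{Lem:Schubert} and the results just quoted, only global $F$-regularity remains to be shown.

Let $Z$ be the fiber over $f^{(1)}$. The bundle $\omega_X^{-1}$ is ample on $X$. So some power $\mathcal A=\omega_X^{-m}$, $m>0$, has a section $\delta$ which vanishes wherever $\pi$ is not smooth, but does not vanish identically on $Z$. Since $Z$ is globally $F$-regular, the map $\OO_Z\to F^\nu_*(\mathcal A|_Z)$ sending $1$ to $\delta$ splits for some $\nu$. Composing with a Frobenius splitting, we see that it splits for all larger $\nu$.

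On the smooth locus of $Z$, a splitting is given by a section of $\omega_X^{1-q}\otimes\mathcal A^{-1}$, where $q=p^\nu$. This section extends to $Z$ by normality. For large $\nu$ it lifts to a section $\tau'$ on $X$, by Serre vanishing. Put $\tau=\tau'\delta$. Then $f^{(1)}\in Y_\tau$ by Lemma~\ref{Lem:Frob}(2).

For $f$ in the open set $Y_\tau$, the map $\OO\to F^\nu_*\mathcal A$ given by $\delta$ splits on the fiber over $f$, by Lemma~\ref{Lem:Frob}(3). The complement of $\{\delta=0\}$ in that fiber is smooth and affine. The fiber is normal when $f$ is near $f^{(1)}$, so the criterion of \cite{SS} applies.
\end{proof}

\subsection{\texorpdfstring{$(3)\Rightarrow(2)$}{(3) implies (2)} and the remaining assertions}

Assume (3). Cutting the quiver at the zero maps writes $\FF_f$ as a product. Each factor parametrizes tuples $(V_a,\dots,V_b)$, where $f_a,\dots,f_{b-1}$ have corank at most one. Let $f'$ be obtained from $f$ by replacing $f_1,\dots,f_{a-1}$ with identities. Then $\FF_{f'}^{\le b}$ is the bundle of complete flags in $V_a$ over this factor.

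All the properties in Proposition~\ref{Prop:CorankOne} descend along a Zariski locally trivial flag bundle. For global $F$-regularity, pull back the divisor and push forward the splitting. The properties are also stable under products. For global $F$-regularity, apply the criterion of \cite{SS} to a divisor $D_1\times Z_2+Z_1\times D_2$. \qed

\section{Beyond the flat locus: proof of Theorem \ref{Thm:Beyond}}\label{Sec:Beyond}

\subsection{Tangent spaces}

We prove part (1) for all Lagrangian quiver Grassmannians. Let $M$ be a symplectic representation of the equioriented quiver with $2n-1$ vertices, in the sense of \cite{BCFF}, of any dimension vector. Put $\sigma(i)=2n-i$. Thus $M_n$ is symplectic, $M_{\sigma(i)}=M_i^*$ for $i<n$, and the last $n-1$ maps are the negative adjoints of the first ones. Let $\nabla$ be the duality with $(\nabla N)_i=N_{\sigma(i)}^*$.

A Lagrangian subrepresentation $N$ is determined by $N_1,\dots,N_n$, through $N_{\sigma(i)}=N_i^\perp$. Those of dimension vector $\be$ form a scheme $\Lag_\be(M)$, defined as a zero scheme in the same way as $\FF_f$. Counting equations shows that each of its components has dimension at least
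\[
\chi(\be)=\sum_{i<n}e_i\,(e_{\sigma(i)}-e_{\sigma(i+1)})+\binom{e_n+1}2.
\]
As for ordinary quiver Grassmannians \cite{CR}, a tangent vector at $N$ is a tuple of maps $N_i\to M_i/N_i=N_{\sigma(i)}^*$, $i\le n$, commuting with the arrows. Here the map at the vertex $n$ must in addition be symmetric. The space $T(N)$ of such tuples depends only on the representation $N$. Decomposing into blocks, and expanding $\chi$, we obtain
\begin{equation}\label{Eq:Additive}
\begin{aligned}
T(N'\oplus N'')&=T(N')\oplus T(N'')\oplus\Hom(N',\nabla N''),\\
\chi(\be'+\be'')&=\chi(\be')+\chi(\be'')+\langle\be',\sigma\be''\rangle.
\end{aligned}
\end{equation}
For an indecomposable $U_{a,b}$, both $\dim T$ and $\chi$ equal $1$ if $\sigma(b)\le a\le n\le b$, and both equal $0$ otherwise.

Decompose $N$ into indecomposables. By \eqref{Eq:Additive}, the space $T(N)$ is spanned by subspaces $T(N')$, where $N'$ is either one summand, or a sum $U\oplus U'$ of two summands with $[U,\nabla U']\neq0$. In the second case $[U,\nabla U']^1=0$. So in both cases $\dim T(N')=\chi(\mathbf{dim}\,N')$.

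Let $L$ be the sum of the remaining summands, an isotropic subrepresentation of $M$. The closed subscheme $\Lag_{\mathbf{dim}\,N'}(L^\perp/L)$ of $\Lag_\be(M)$ passes through $N$, with tangent space $T(N')$. Its dimension at $N$ is at least $\chi(\mathbf{dim}\,N')$, so it is smooth there. Near $N$ it is therefore contained in the reduced subscheme of $\Lag_\be(M)$.

Hence $\Lag_\be(M)$ and its reduced subscheme have the same tangent space at $N$. In particular $\Lag_\be(M)$ is smooth wherever its reduced subscheme is smooth. This proves part (1).

\subsection{A fiber which is not Frobenius split}

Let $n\ge5$, and consider the following representation of $1\to\dots\to n$ and dimension vector:
\[
M=U_{1,1}\oplus U_{1,3}\oplus U_{1,5}\oplus U_{2,4}\oplus U_{3,5}\oplus U_{4,4},\qquad\be=(1,1,2,2,1,0,\dots,0).
\]
Denote the basis vectors of the six summands by $m_1,\dots,m_6$, in this order. An open subscheme of the quiver Grassmannian $\Gr_\be(M)$ consists of the subrepresentations of the form
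\begin{align*}
V_1&=\langle m_1+am_2+a'm_3\rangle,\\
V_2&=\langle m_2+xm_3+ym_4\rangle,\\
V_3&=\langle m_2+xm_3+ym_4,\ m_3+zm_4+cm_5\rangle,\\
V_4&=\langle m_3+zm_4+cm_5,\ m_4+b'm_5+bm_6\rangle,\\
V_5&=\langle m_3+cm_5\rangle.
\end{align*}
The first arrow imposes $a'=ax$ and $ay=0$. The third imposes $(y-xz)b=0$ and $xc+(y-xz)b'=0$. The fourth imposes $b'=0$. So this chart is the spectrum of
\[
R=\Bbbk[x,y,z,a,b,c]\big/\bigl(ya,\ (y-xz)b,\ xc\bigr).
\]
Four of the minimal primes of $R$ are
\[
\mathfrak p_0=(a,b,c),\quad\mathfrak p_1=(y,b,c),\quad\mathfrak p_2=(x,a,b),\quad\mathfrak p_3=(y-xz,a,c).
\]
A Frobenius splitting of $R_{\mathrm{red}}$ would be compatible with all minimal primes. Sums and intersections of compatible ideals are compatible, and compatible ideals are radical \cite[Proposition~1.2.1]{BK}. However, the quotient by
\[
\bigl((\mathfrak p_0+\mathfrak p_1)\cap(\mathfrak p_0+\mathfrak p_2)\bigr)+\mathfrak p_3=(a,b,c,xy,y-xz)
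\]
is $\Bbbk[x,z]/(x^2z)$, which is not reduced. So $\Gr_\be(M)_{\mathrm{red}}$ is not Frobenius split.

It remains to transfer this to the symplectic family. Choose any representations $M'$ and $M''$ such that $\mathbf{dim}\,M'=(1,\dots,n)-\be$ and $\widetilde M=M\oplus M'\oplus M''$ has dimension $2n$ at every vertex. Choose a symplectic form on $\widetilde M_n$ for which $M_n$ is non-degenerate and $M'_n$ is a Lagrangian subspace of $M_n^\perp$. This is possible because $(\dim M_n,\dim M'_n)$ equals $(2,4)$ for $n=5$ and $(0,n)$ for $n>5$. Then $\widetilde M$ defines a point $f\in Y$.

The rule $N\mapsto N\oplus M'$ maps $\Gr_\be(M)$ into $\FF_f$. Its image lies in the open subset of those subrepresentations $\widetilde N$ which surject onto $M'$ and meet $M''$ trivially. On this open subset, projecting $\widetilde N\cap(M\oplus M'')$ to $M$ defines a left inverse. Frobenius splitting passes to open subschemes and to retracts. Hence $(\FF_f)_{\mathrm{red}}$ is not Frobenius split, and neither is $\FF_f$. \qed

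\begin{thebibliography}{99}

\bibitem{ADF} S. Abeasis and A. Del Fra, \emph{Degenerations for the representations of an equioriented quiver of type $A_m$}, Boll. Un. Mat. Ital. Suppl. (1980), no.~2, 157--171.

\bibitem{Bo} K. Bongartz, \emph{On degenerations and extensions of finite dimensional modules}, Adv. Math. 121 (1996), 245--287.

\bibitem{BCFF} M. Boos, G. Cerulli Irelli, X. Fang and G. Fourier, \emph{Linear degenerate symplectic flag varieties: symmetric degenerations and PBW locus}, arXiv:2405.02739.

\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem{CR} P. Caldero and M. Reineke, \emph{On the quiver Grassmannian in the acyclic case}, J. Pure Appl. Algebra 212 (2008), 2369--2380.

\bibitem{CFFFR} G. Cerulli Irelli, X. Fang, E. Feigin, G. Fourier and M. Reineke, \emph{Linear degenerations of flag varieties}, Math. Z. 287 (2017), 615--654.

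\bibitem{CFFFR20} G. Cerulli Irelli, X. Fang, E. Feigin, G. Fourier and M. Reineke, \emph{Linear degenerations of flag varieties: partial flags, defining equations, and group actions}, Math. Z. 296 (2020), 453--477.

\bibitem{CFR12} G. Cerulli Irelli, E. Feigin and M. Reineke, \emph{Quiver Grassmannians and degenerate flag varieties}, Algebra Number Theory 6 (2012), 165--194.

\bibitem{CFR26} G. Cerulli Irelli, E. Feigin and M. Reineke, \emph{Extremality of principal quiver Grassmannians}, arXiv:2607.20336.

\bibitem{CL} G. Cerulli Irelli and M. Lanini, \emph{Degenerate flag varieties of type A and C are Schubert varieties}, Int. Math. Res. Not. IMRN (2015), no.~15, 6353--6374.

\bibitem{El} R. Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. 47 (1978), 139--147.

\bibitem{Fe} R. Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. 278 (1983), 461--480.

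\bibitem{FFL} E. Feigin, M. Finkelberg and P. Littelmann, \emph{Symplectic degenerate flag varieties}, Canad. J. Math. 66 (2014), 1250--1286.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem{Kn} A. Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem{LRT} N. Lauritzen, U. Raben-Pedersen and J. F. Thomsen, \emph{Global $F$-regularity of Schubert varieties with applications to $\mathcal D$-modules}, J. Amer. Math. Soc. 19 (2006), 345--355.

\bibitem{SS} K. Schwede and K. E. Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. 224 (2010), 863--894.

\end{thebibliography}
\end{document}
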